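\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\AA{\mathbb{A}}\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\FF{\mathbb{F}}
\def\Oo{\mathcal{O}}\def\Ee{\mathcal{E}}\def\Ff{\mathcal{F}}
\def\Hh{\mathcal{H}}\def\Ll{\mathcal{L}}\def\Ww{\mathcal{W}}
\def\m{\mathfrak{m}}\def\p{\mathfrak{p}}\def\PP{\mathfrak{P}}
\def\qq{\mathfrak{q}}\def\uu{\mathfrak{u}}
\def\GL{{\rm GL}}\def\Gal{{\rm Gal}}\def\rl{{\bf r}_\ell}
\def\qlb{{\overline{\QQ}_\ell}}\def\zlb{{\overline{\ZZ}_\ell}}
\def\flb{{\overline{\FF}_\ell}}

\title{Sharp modular rigidity for $\GL_n$, and its failure over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

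\begin{document}

\begin{abstract}
Matringe, M\'inguez and S\'echerre proved that two cuspidal automorphic representations of $\GL_n$ over a function field which are congruent mod $\ell$ at almost all places are congruent at every place. We show that it suffices to have the congruence on a set of places of density greater than $1-1/2n^2$, and only for the Hecke operators whose index is a power of $\ell$. This threshold is optimal when $\ell\nmid 2n$. It also suffices to have the congruence at the finitely many places whose degree is below a bound linear in the conductor and the genus, and independent of $\ell$. Both results hold modulo any ideal of $\zlb$. We then disprove the conjecture of the same authors that modular rigidity holds over number fields: there are counterexamples over every number field, for every odd $\ell$.
\end{abstract}

\keywords{Automorphic representations, congruences mod $\ell$, strong multiplicity one, Sturm bound, Hecke characters}

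\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a global field with ring of ad\`eles $\AA_k$, and let $\Pi_1$, $\Pi_2$ be cuspidal automorphic representations of $\GL_n(\AA_k)$. Choose a prime number $\ell$ different from the characteristic of $k$ and a field isomorphism $\iota:\CC\to\qlb$. For a finite place $v$, put $\pi_{i,v}=\Pi_{i,v}\otimes_\CC\qlb$. When this representation is unramified, write
\[
P_{i,v}(X)=X^n-e_1(\pi_{i,v})X^{n-1}+\dots+(-1)^ne_n(\pi_{i,v})
\]
for the characteristic polynomial of its Satake parameter. Let $\m$ be the maximal ideal of $\zlb$. Given a finite place $w\nmid\ell$, we are interested in the following property.
\begin{itemize}
\item[$(\star)$] The representations $\pi_{1,w}$ and $\pi_{2,w}$ are integral. Their reductions mod $\ell$ have exactly one generic irreducible component in common, and it has multiplicity $1$ in each.
\end{itemize}

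Suppose that $k$ is a function field. The main theorem of Matringe, M\'inguez and S\'echerre (\cite{MMS} Theorem 1.3) gives $(\star)$ at every place, provided that, for almost all $v$, the $\pi_{i,v}$ are integral and $P_{1,v}\equiv P_{2,v}$ mod $\m$. Over totally real and CM number fields, the same is known for regular algebraic representations (\cite{MS2} Theorem 8.2, \cite{MMS} \S4.2). In general, there is the following conjecture.

\begin{conj}[\cite{MMS} Conjecture 4.1]\label{CONJ}
Let $k$ be any global field. Suppose that, through $\iota$, the central characters of $\Pi_1$ and $\Pi_2$ are $\zlb$-valued and congruent mod $\m$, and that, for almost all $v$, the polynomials $P_{1,v}$ and $P_{2,v}$ lie in $\zlb[X]$ and are congruent mod $\m$. Then $(\star)$ holds at every finite place $w\nmid\ell$ where $\pi_{1,w}$ and $\pi_{2,w}$ are integral.
\end{conj}

In this article, we weaken the hypothesis and strengthen the conclusion of the function field theorem, and we disprove the conjecture.

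\subsection{}\label{setup}
Let $k$ be the function field of a smooth, projective, geometrically connected curve $C$ of genus $g$ over $\FF_q$. Let $S$ be a non-empty finite set of places outside of which $\Pi_1$ and $\Pi_2$ are unramified. Writing $c(\pi)$ for the exponent of the conductor of $\pi$, set
\[
D=\sum_{v\in S}\bigl(n+\max(c(\pi_{1,v}),c(\pi_{2,v}))\bigr)\,v,
\qquad
B=(2n-1)\deg D+2n^2g.
\]

\begin{theo}\label{MAIN}
Suppose that each of $\Pi_1$, $\Pi_2$ has at least one integral local component. Then all the $\pi_{i,v}$ are integral and, for any proper ideal $I$ of $\zlb$, the following assertions are equivalent.
\begin{enumerate}
\item One has $P_{1,v}\equiv P_{2,v}$ mod $I$ for all $v\notin S$.
\item One has $P_{1,v}\equiv P_{2,v}$ mod $I$ for all $v\notin S$ such that $\deg v\leqslant B$.
\item For each $j\in\{1,\ell,\ell^2,\dots\}$ with $j\leqslant n$, the set of $v\notin S$ such that $e_j(\pi_{1,v})\equiv e_j(\pi_{2,v})$ mod $I$ has upper Dirichlet density greater than $1-1/2n^2$.
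\item For every place $w$, the Whittaker models of $\pi_{1,w}$ and $\pi_{2,w}$, with respect to a character of $k_w$ of conductor $\Oo_w$, contain $\zlb$-valued functions $W_{1,w}$ and $W_{2,w}$ which take the value $1$ at the identity, are spherical if $w\notin S$, and are congruent mod $I$ on $\GL_n(k_w)$.
\end{enumerate}
If they are satisfied, then $(\star)$ holds at every place.
\end{theo}

If $\ell>n$, Assertion 3 involves only the traces of the Satake parameters. Its threshold cannot be lowered when $\ell\nmid2n$. If moreover $n$ is a power of $2$, it cannot be lowered even if one compares the whole Satake parameters (Proposition \ref{sharp}). The bound $B$ depends neither on $\ell$, nor on $I$, nor on the fields of rationality of the $\Pi_i$. We do not claim that $B$ is optimal.

\begin{rema}
In \cite{MMS}, the integrality of an unramified $\pi_{i,v}$ is expressed by the condition $P_{i,v}\in\zlb[X]$. One should also require the constant term to be a unit, as the character $x\mapsto\ell^{\deg x}$ of $\AA_k^\times$ shows. This is how we read the hypothesis of \cite{MMS} Theorem 1.3. The counterexamples below satisfy this stronger requirement.
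\end{rema}

\subsection{}
We now turn to number fields.

\begin{theo}\label{COUNTER}
Let $k$ be a number field, $\ell$ be an odd prime and $n\geqslant3$. If $n$ is odd, assume that $k$ contains an imaginary CM field. There are cuspidal automorphic representations $\Pi_1$, $\Pi_2$ of $\GL_n(\AA_k)$, an isomorphism $\iota$ and a finite place $w\nmid\ell$ such that:
\begin{enumerate}
\item $\Pi_1$ and $\Pi_2$ have the same central character, and it has finite order,
\item for almost all $v$, the $\pi_{i,v}$ are integral and $P_{1,v}\equiv P_{2,v}$ mod $\m$,
\item $\pi_{1,w}$ and $\pi_{2,w}$ are unramified and integral, and their reductions mod $\ell$ have no irreducible component in common.
\end{enumerate}
In particular, Conjecture \ref{CONJ} is false over every number field.
\end{theo}

The Satake parameters in these examples are algebraic numbers. For even $n$, the infinitesimal characters are regular. It is asked in \cite{MMS} \S1.2 whether the assumption ``algebraic regular'' can be removed, and we see that ``algebraic'' cannot.

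The theorem leaves out three cases: $n=2$; $\ell=2$; and $n$ odd when $k$ has no CM subfield. There we obtain the same statement only under Schanuel's conjecture (Proposition \ref{schanuel}; see also Remark \ref{twist}). We do not settle Conjecture \ref{CONJ} for algebraic representations over a general number field.

\subsection{}
For $I=0$, the implication $(3)\Rightarrow(1)$ of Theorem \ref{MAIN} follows from a theorem of Rajan \cite{Ra} and from \cite{La}. The constant $1/2n^2$, and the example showing that it is sharp for finite groups, go back to Serre (see \cite{MW}). These results rest on orthogonality relations for complex characters. We use instead the $\zlb$-algebra spanned by the image of the Galois group, as in Faltings' finiteness argument \cite{Fa}. We combine it with a translation argument related to the uncertainty principle for finite groups \cite{Me}, and with a form of Amitsur's formula \cite{Am}.

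The implication $(2)\Rightarrow(1)$ is an analogue of Sturm's bound \cite{St}. For $\GL_2$ over $\FF_q(t)$, bounds of this type are due to Armana and Wei \cite{AW}. Our proof makes the Whittaker function method of \cite{MMS} effective, and it uses no Galois representation. Its local ingredient is a test vector of controlled level (Lemma \ref{test}). Its global ingredient is a quantitative form of Harder's theorem \cite{Ha} on the support of cusp forms (Proposition \ref{reduction}).

\subsection{}
The representations of Theorem \ref{COUNTER} are automorphically induced from Hecke characters of type $A$ but not of type $A_0$, in the sense of Weil \cite{We}. Such representations are studied by Patrikis \cite{Pa}; see also \cite{BG} on square roots in Satake parameters. We construct such a character $\chi$ whose square is trivial mod $\m$. The values of $\chi$ then reduce to signs, and these signs can be modified independently at infinitely many primes by changing $\iota$. For a suitable quadratic twist of $\chi$, we choose the signs so that the twist merely permutes the reduced Satake eigenvalues at almost all places, but not at $w$.

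\section{Local considerations}

In Sections 2 to 4, we identify $\CC$ with $\qlb$ through $\iota$. In this section, $F$ is a non-Archimedean local field of residue characteristic different from $\ell$, with ring of integers $\Oo$, maximal ideal $\p$ and uniformizer $\varpi$. Let $G=\GL_n(F)$, let $N$ be its subgroup of upper triangular unipotent matrices, and let $P$ be the subgroup of matrices with last row $\mathbf e=(0,\dots,0,1)$. Fix a character $\psi$ of $F$ of conductor $\Oo$. The Whittaker model of a generic irreducible representation $\pi$ is denoted $\Ww(\pi,\psi)$.

\subsection{}
An irreducible representation $\pi$ of $G$ is integral if it is spanned by an admissible $\zlb[G]$-submodule. It then has a semisimplified reduction $\rl(\pi)$. An unramified representation is integral if and only if its Satake eigenvalues are units of $\zlb$ (see \cite{MMS} \S2.1).

\begin{prop}[\cite{MMS} Proposition 2.1]\label{common}
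Let $\pi_1$, $\pi_2$ be integral generic irreducible representations of $G$. If their Whittaker models contain $\zlb$-valued functions which are congruent mod $\m$ and equal to $1$ at the identity, then $\rl(\pi_1)$ and $\rl(\pi_2)$ have exactly one generic irreducible component in common, of multiplicity $1$ in each.
\end{prop}

\begin{lemm}\label{disjoint}
Let $\pi_1$, $\pi_2$ be integral unramified irreducible representations of $G$ whose multisets of Satake eigenvalues have different reductions mod $\m$. Then $\rl(\pi_1)$ and $\rl(\pi_2)$ have no irreducible component in common.
\end{lemm}

\begin{proof}
The reduced Satake eigenvalues of $\pi_i$ define an unramified $\flb$-character of the diagonal torus, and each component of $\rl(\pi_i)$ occurs in its normalized parabolic induction. The lemma follows from the uniqueness of the supercuspidal support (\cite{Vi} V.4, see also \cite{MS1}).
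\end{proof}

\subsection{}
For $\lambda\in\ZZ^n$, let $\varpi^\lambda$ be the corresponding diagonal matrix. Let $\delta$ be the modulus character of the Borel subgroup. If $\pi$ is generic and unramified, with Satake parameter $\alpha$, its spherical Whittaker function $W$ such that $W(1)=1$ is given by Shintani's formula \cite{Sh}:
\begin{equation}\label{shintani}
W(\varpi^\lambda)=\delta^{1/2}(\varpi^\lambda)\,s_\lambda(\alpha)
\quad\text{if }\lambda_1\geqslant\dots\geqslant\lambda_n,
\end{equation}
and $W(\varpi^\lambda)=0$ otherwise. The values of $\delta^{1/2}$ are units of $\zlb$. If $\lambda_n\geqslant0$, the Schur function $s_\lambda$ is a polynomial with integer coefficients in the elementary symmetric functions $e_j$. Each $e_j$ is itself a Schur function.

\subsection{}
For $m\geqslant0$, let $K_1(m)$ be the group of matrices of $\GL_n(\Oo)$ whose last row is congruent to $\mathbf e$ mod $\p^m$.

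\begin{lemm}\label{test}
Let $\pi$ be a generic irreducible representation of $G$. There is a $W\in\Ww(\pi,\psi)$ fixed by $K_1(c(\pi)+n)$, such that $W(1)=1$, and whose restriction to $P$ is supported on $N\cdot(P\cap\GL_n(\Oo))$.
\end{lemm}

\begin{proof}
We may assume $n\geqslant2$. We use the level raising operators of Reeder \cite{Re}. Embed $H=\GL_{n-1}(F)$ in the upper left corner of $G$, and put $K_H=\GL_{n-1}(\Oo)$.

Let $W$ be fixed by some $K_1(m)$. Its restriction to $P$ is determined by the $W(\varpi^\lambda)$ with $\lambda_n=0$, and these vanish unless $\lambda$ is a partition. For $x=(x_1,\dots,x_{n-1})$, let $W'_x$ be the normalized spherical $\psi^{-1}$-Whittaker function on $H$ with Satake parameter $x$. For small $x$, one has
\[
Z(W,x):=\int_{(N\cap H)\backslash H}W(h)W'_x(h)|\det h|^{-1/2}\,dh
=\sum_{\lambda_n=0}\delta^{-1/2}(\varpi^\lambda)W(\varpi^\lambda)s_\lambda(x).
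\]
As the Schur functions are linearly independent, it is enough to find a $W$ of the required level such that $Z(W,x)=1$.

Write $L(s,\pi)=Q(|\varpi|^s)^{-1}$, where $Q$ is a polynomial of degree at most $n$. By \cite{JPSS,Ja,Ma}, the essential vector $W^{\rm ess}$ is fixed by $K_1(c(\pi))$ and satisfies $Z(W^{\rm ess},x)=\prod_jQ(x_j)^{-1}$.

For $1\leqslant j\leqslant n-1$, let $t_j\in H$ be diagonal, with $j$ entries equal to $\varpi$ and the others equal to $1$. Set
\[
(\theta_jW)(y)=\int_{K_Ht_jK_H}W(yh^{-1})\,dh .
\]
As $W'_x$ is a Hecke eigenfunction, we may normalize the measure so that $Z(\theta_jW,x)=e_j(x)Z(W,x)$.

We claim that $\theta_jW$ is fixed by $K_1(m+1)$. This group is generated by $K_H$ and the matrices
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&1+z\end{pmatrix},
\]
where $a$ has entries in $\Oo$, and $b$, $z$ have entries in $\p^{m+1}$. Invariance under $K_H$ is clear. If $\kappa$ is one of the displayed matrices and $h\in K_Ht_jK_H$, then $h\kappa h^{-1}\in K_1(m)$, because $h$ and $\varpi h^{-1}$ are integral. This proves the claim.

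The symmetric polynomial $\prod_jQ(x_j)$ has degree at most $n$ in each variable. It is thus equal to $R(e_1,\dots,e_{n-1})$ for some $R$ of total degree at most $n$. Take $W=R(\theta_1,\dots,\theta_{n-1})W^{\rm ess}$.
\end{proof}

\section{Global considerations}

In this section and the next, $k$ is a function field of characteristic $p$, as in Paragraph \ref{setup}. We write $\AA=\AA_k$ and view $G=\GL_n$, its centre $Z$, and $N$, $P$ as algebraic groups. The degree of an id\`ele $z$ is $\sum_vv(z_v)\deg v$, and the degree of $x\in G(\AA)$ is that of $\det x$.

\subsection{}
We begin with integrality.

\begin{lemm}\label{integral}
If a cuspidal automorphic representation $\Pi$ of $G(\AA)$ has one integral local component, then its central character $\Omega$ is $\zlb$-valued and all its local components are integral.
\end{lemm}

\begin{proof}
The group of id\`ele classes of degree $0$ is compact, so the $\ell$-adic valuation of $\Omega(z)$ is proportional to $\deg z$. It vanishes on some $k_v^\times$, hence everywhere.

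Realize $\Pi_w$ as a subspace $V$ of $\Pi$ by fixing a vector in the product of the other components. Let $L$ be the $G(k_w)$-stable submodule of $\zlb$-valued functions in $V$, and let $U$ be a compact open subgroup of $G(k_w)$. Cusp forms of a given level are supported on a fixed set which is compact mod $G(k)Z(\AA)$ (\cite{Ha} \S1.2). Evaluation at finitely many points therefore embeds $V^U$ in some $(\qlb)^r$ in such a way that $L^U=V^U\cap(\zlb)^r$. This module spans $V^U$. As $\zlb$ is a valuation ring, it is a direct summand of $(\zlb)^r$, hence is free of finite rank. Thus $L$ is admissible and spans $V$.
\end{proof}

\subsection{}
Let $D=\sum D_vv$ be an effective divisor of degree $d>0$, and set $K_1(D)=\prod_vK_1(D_v)$. To $x\in G(\AA)$ we attach two vector bundles $\Ee_x\subseteq\Ee'_x$ on $C$. Their generic fibre is the space $k^n$ of row vectors, and their completed stalks at $v$ are respectively
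\[
\Oo_v^n\,x_v^{-1}\quad\text{and}\quad(\Oo_v^{n-1}\oplus\p_v^{-D_v})\,x_v^{-1}.
\]
One has $\deg\Ee_x=\deg x$ and $\deg\Ee'_x=\deg x+d$.

\begin{lemm}\label{slopes}
Let $\varphi$ be a cusp form fixed by $K_1(D)$, and suppose that $\varphi(x)\neq0$. Let $\mu_1>\dots>\mu_r$ be the Harder--Narasimhan slopes of $\Ee_x$. Then $\mu_j\leqslant\mu_r+d+2g(r-j)$ for all $j$.
\end{lemm}

\begin{proof}
Let $0=\Ff_0\subset\dots\subset\Ff_r=\Ee_x$ be the Harder--Narasimhan filtration. Let $V_i$ be the generic fibre of $\Ff_i$, and put $\Ff'_i=\Ee'_x\cap V_i$. Then $\Ff_i/\Ff_{i-1}$ embeds in $\Ff'_i/\Ff'_{i-1}$ with a torsion cokernel of some degree $d_i\geqslant0$, and $\sum d_i=d$. Intersecting with $\Ff_i/\Ff_{i-1}$, we see that any non-zero subsheaf of $\Ff'_i/\Ff'_{i-1}$ has slope at most $\mu_i+d_i$.

Fix $j<r$. Let $U=1+{\rm Hom}(k^n/V_j,V_j)$ be the unipotent radical of the stabilizer of $V_j$, and let $\Hh$ be the bundle of homomorphisms from $\Ee'_x/\Ff'_j$ to $\Ff_j$. Let $f$ belong to the product of the completed stalks of $\Hh$. Then $x^{-1}fx$ is integral, its square is zero, and its last row is divisible by $D$. Hence $1+f\in xK_1(D)x^{-1}$.

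If $H^1(C,\Hh)$ were zero, the adelic description of this group would give
\[
U(\AA)=U(k)\cdot\bigl(U(\AA)\cap xK_1(D)x^{-1}\bigr).
\]
The function $u\mapsto\varphi(ux)$ would be a non-zero constant on $U(\AA)$, contradicting cuspidality. So $H^1(C,\Hh)\neq0$.

By Serre duality, there is a non-zero map $\Ff_j\to(\Ee'_x/\Ff'_j)\otimes\Omega^1_C$. Hence there is a non-zero map $\Ff_j\to(\Ff'_i/\Ff'_{i-1})\otimes\Omega^1_C$ for some $i>j$. Its image has slope at least $\mu_j$, so
\[
\mu_j\leqslant\mu_i+d_i+2g-2 .
\]
Repeat the argument with $i$ in place of $j$, until $r$ is reached. There are at most $r-j$ steps, and each $d_i$ is used at most once.
\end{proof}

\begin{prop}\label{reduction}
Let $\varphi$ be a cusp form fixed by $K_1(D)$ and having a central character. If $\varphi(x)\neq0$, then $x\in G(k)Z(\AA)\,y\,K_1(D)$ for some $y\in P(\AA)$ such that
\[
\deg y\leqslant(2n-1)d+n(n+1)g .
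\]
\end{prop}

\begin{proof}
There are id\`eles of degree $1$. Multiplying $x$ by a central element, we may thus assume that $2g-2+d<\mu_r\leqslant2g-1+d$. Let $n_j$ be the rank of $\Ff_j/\Ff_{j-1}$. As $\sum_jn_j(r-j)\leqslant n(n-1)/2$, Lemma \ref{slopes} gives
\[
\deg x=\sum_jn_j\mu_j\leqslant n\mu_r+(n-1)d+n(n-1)g\leqslant(2n-1)d+n(n+1)g .
\]
Since $\mu_r-d>2g-2$, we have $H^1(C,\Ee_x(-D))=0$. So there is a vector $s\in k^n$ such that $sx$ is everywhere integral and is congruent to $\mathbf e$ mod $D$. As $D\neq0$, this vector is non-zero. It is thus the last row of some $\gamma\in G(k)$.

Let $z$ be an id\`ele such that $z_v$ generates the ideal spanned by the coordinates of $sx_v$, with $z_v=1$ on the support of $D$. Then $\deg z\geqslant0$, and $z^{-1}sx$ is the last row of some $\kappa\in K_1(D)$. The element $y=z^{-1}\gamma x\kappa^{-1}$ lies in $P(\AA)$, and $\deg y\leqslant\deg x$.
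\end{proof}

\subsection{}
For a square matrix $x$, write $\det(1+xT)=\sum_je_j(x)T^j$.

\begin{prop}\label{density}
Let $\Gamma$ be a profinite group, with its Haar measure of total mass $1$. Let $\rho_1,\rho_2:\Gamma\to\GL_n(\Oo_E)$ be continuous homomorphisms, where $E\subset\qlb$ is finite over $\QQ_\ell$. Let $I$ be an ideal of $\zlb$, and set
\[
Y_j=\{h\in\Gamma\ :\ e_j(\rho_1(h))\equiv e_j(\rho_2(h))\bmod I\}.
\]
If $Y_j$ has measure greater than $1-1/2n^2$ for every $j\in\{1,\ell,\ell^2,\dots\}$ with $j\leqslant n$, then $Y_j=\Gamma$ for all $j\in\{1,\dots,n\}$.
\end{prop}

\begin{proof}
Put $\rho=(\rho_1,\rho_2)$, and let $R$ be the $\zlb$-span of $\rho(\Gamma)$ in ${\rm M}_n(\zlb)\times{\rm M}_n(\zlb)$. It is a subalgebra.

We first show that $\rho(Y)$ spans $R$ whenever $Y$ has measure greater than $1-1/2n^2$. The $\Oo_E$-span of $\rho(\Gamma)$ is free of some rank $r\leqslant2n^2$. By Nakayama's lemma, it has a basis $\rho(h_1),\dots,\rho(h_r)$. The $r$ sets $Yh_a^{-1}$ have a common element $h$, since their complements cannot cover $\Gamma$. The elements $\rho(hh_a)$ lie in $\rho(Y)$, and they span $\rho(h)R=R$.

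For $x=(x_1,x_2)\in R$, let $\Delta_j(x)$ be the class of $e_j(x_1)-e_j(x_2)$ in $\zlb/I$. We prove that $\Delta_j=0$ by induction on $j\geqslant1$. Assume that $\Delta_i=0$ for $i<j$.

Let us show that $\Delta_j$ is additive. Working mod $T^{j+1}$, consider the group homomorphism
\[
\partial:1+TR[T]\to1+T(\zlb/I)[T],\qquad(u_1,u_2)\mapsto\det u_1/\det u_2 .
\]
The inductive hypothesis gives $\partial(1+xT)=1+\Delta_j(x)T^j$, and $\partial(1+xT^a)=1$ for $a\geqslant2$. Given $x,y\in R$, one finds successively $z_2,\dots,z_j\in R$ such that
\[
1+(x+y)T\equiv(1+xT)(1+yT)(1+z_2T^2)\cdots(1+z_jT^j)\bmod T^{j+1}.
\]
Applying $\partial$, we get $\Delta_j(x+y)=\Delta_j(x)+\Delta_j(y)$. We also have $\Delta_j(bx)=b^j\Delta_j(x)$ for $b\in\zlb$.

If $j$ is a power of $\ell$, then $\Delta_j$ vanishes on the spanning set $\rho(Y_j)$, hence on $R$. Otherwise the polynomial $(1+X)^j-1-X^j$ is non-zero mod $\ell$, so its value at some $b\in\zlb$ is a unit. Since $((1+b)^j-1-b^j)\Delta_j(x)=0$ for all $x$, we get $\Delta_j=0$ again.
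\end{proof}

\section{Modular rigidity over function fields}

We now prove Theorem \ref{MAIN}. By Lemma \ref{integral}, all the $\pi_{i,v}$ are integral, and the central characters $\Omega_1$, $\Omega_2$ are $\zlb$-valued. Assertion 1 trivially implies Assertions 2 and 3. Assertion 4 implies Assertion 1 by \eqref{shintani}, and it implies $(\star)$ by Proposition \ref{common}. Two implications remain.

\subsection{}\label{threeone}
Let us prove that Assertion 3 implies Assertion 1. Write $\Pi_i=\Pi_i^0\otimes b_i^{\deg}$, where the central character of $\Pi_i^0$ has finite order. Then $b_i$ is a unit of $\zlb$.

Apply \cite{La} Th\'eor\`eme VI.9 to $\Pi_i^0$, and twist. We get a continuous representation $\rho_i$ of the absolute Galois group of $k$, with values in some $\GL_n(\Oo_E)$, which is unramified outside $S$ and whose Frobenius characteristic polynomials are the $P_{i,v}$.

The sets $Y_j$ of Proposition \ref{density} are closed and stable under conjugation. By Chebotarev's theorem, applied to the finite quotients, the measure of such a set is at least the upper Dirichlet density of the places whose Frobenius class it contains. Proposition \ref{density} now gives Assertion 1.

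\begin{rema}
Let $k$ be a totally real or CM number field, and let $\Pi_1$, $\Pi_2$ be regular algebraic. The same argument applies to the Galois representations of \cite{HLTT,Sc}. Together with \cite{MMS} \S4.2, it shows that Assertion 3 implies $(\star)$ at all finite places $w\nmid\ell$ in this case too.
\end{rema}

\subsection{}
We now assume Assertion 2 and prove Assertion 4. Put $d=\deg D$.

We first show that $\Omega_1\equiv\Omega_2$ mod $I$. Both characters are trivial on the group $U(D)$ of unit id\`eles congruent to $1$ mod $D$, because $\Pi_i$ has a non-zero vector fixed by $K_1(D)$. Let $z$ be an id\`ele of degree $2g-1+d$ or $2g+d$. By Riemann--Roch, there is an $f\in k^\times$ such that $fz$ is integral and congruent to $1$ mod $D$. Then $fz$ is the product of an element of $U(D)$ and of uniformizers at places $v\notin S$ of degree at most $2g+d\leqslant B$. Hence $\Omega_1(z)\equiv\Omega_2(z)$. Such id\`eles $z$ generate $\AA^\times$, so $\Omega_1\equiv\Omega_2$. This settles the case $n=1$.

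\subsection{}
Let $n\geqslant2$, and fix a non-trivial character $\psi$ of $\AA/k$. There is an id\`ele $a$ of degree $2g-2$ such that $\psi^0:u\mapsto\psi(a^{-1}u)$ has conductor $\Oo_v$ at every $v$. Put $t={\rm diag}(a^{n-1},\dots,a,1)$, so that $\deg t=n(n-1)(g-1)$.

Let $W_{i,v}\in\Ww(\pi_{i,v},\psi^0_v)$ be the normalized spherical function if $v\notin S$, and the function of Lemma \ref{test} if $v\in S$. Put $W_i=\bigotimes_vW_{i,v}$. The function $x\mapsto W_i(tx)$ lies in the $\psi$-Whittaker model of $\Pi_i$. It corresponds to a cusp form $\varphi_i\in\Pi_i$ fixed by $K_1(D)$, and one has (see \cite{Co})
\begin{equation}\label{fourier}
\varphi_i(x)=\sum_{\gamma\in N(k)\backslash P(k)}W_i(t\gamma x),
\qquad
W_i(tx)=\int_{N(k)\backslash N(\AA)}\psi(u)^{-1}\varphi_i(ux)\,du,
\end{equation}
where $du$ has total mass $1$.

\begin{lemm}\label{onP}
Let $y\in P(\AA)$. Then $\varphi_1(y)$ and $\varphi_2(y)$ lie in $\zlb$. They are congruent mod $I$ if $\deg(ty)\leqslant B$.
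\end{lemm}

\begin{proof}
Let $h\in P(\AA)$, and write $h_v\in N(k_v)\varpi_v^{\lambda_v}P(\Oo_v)$. Suppose that $W_1(h)$ or $W_2(h)$ is non-zero. Then each $\lambda_v$ is a partition, and $\lambda_v=0$ for $v\in S$. At the places of $S$, the values $W_{1,v}(h_v)$ and $W_{2,v}(h_v)$ are the same root of unity. By \eqref{shintani}, both $W_i(h)$ lie in $\zlb$.

One has $\deg h=\sum_v|\lambda_v|\deg v$. If $\deg h\leqslant B$, then $\lambda_v=0$ whenever $\deg v>B$. In that case \eqref{shintani} and Assertion 2 give $W_1(h)\equiv W_2(h)$ mod $I$.

We apply this to $h=t\gamma y$, whose degree is $\deg(ty)$. It remains to see that the sum in \eqref{fourier} is finite at $y$. If $W_i(t\gamma y)\neq0$, then, for each $j$, the exterior product of the last $j$ rows of $t\gamma y$ is everywhere integral. The exterior product of the last $j$ rows of $\gamma$ thus lies in the intersection of $\bigwedge^jk^n$ with a fixed compact subset of $\bigwedge^j\AA^n$, and this intersection is finite. These $n$ exterior products determine the coset $N(k)\gamma$.
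\end{proof}

Let $x\in G(\AA)$ be such that $\varphi_1(x)$ or $\varphi_2(x)$ is non-zero. Proposition \ref{reduction} gives $z\in Z(\AA)$ and $y\in P(\AA)$ such that $\varphi_i(x)=\Omega_i(z)\varphi_i(y)$ for both values of $i$, and
\[
\deg(ty)\leqslant(2n-1)d+n(n+1)g+n(n-1)g=B .
\]
By Lemma \ref{onP}, the forms $\varphi_1$ and $\varphi_2$ are therefore $\zlb$-valued and congruent mod $I$ on the whole of $G(\AA)$.

We have $N(\AA)=N(k)N_0$ for some compact open subgroup $N_0$, which is a pro-$p$-group. The integral in \eqref{fourier} is the average over $N_0$. It is thus a finite linear combination of values of $\varphi_i$, with coefficients in $\ZZ[1/p,\mu_p]\subset\zlb$ which can be chosen independent of $i$. So $W_1$ and $W_2$ are $\zlb$-valued and congruent mod $I$ on $G(\AA)$. Since $W_{i,v}(1)=1$ for all $v$, the restriction of $W_i$ to $G(k_w)$ is $W_{i,w}$. This proves Assertion 4, and Theorem \ref{MAIN}.

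\subsection{}
Serre's example (see \cite{MW}) adapts to our situation.

\begin{prop}\label{sharp}
Suppose that $\ell\nmid2n$. There are cuspidal automorphic representations $\Pi_1$, $\Pi_2$ of $G(\AA)$, with integral local components, and a set $\Sigma$ of places of density $1-1/2n^2$, such that:
\begin{enumerate}
\item $e_j(\pi_{1,v})=e_j(\pi_{2,v})$ for all $v\in\Sigma$ and all $j\in\{1,\ell,\ell^2,\dots\}$ with $j\leqslant n$,
\item if $n$ is a power of $2$, then $P_{1,v}=P_{2,v}$ for all $v\in\Sigma$,
\item $(\star)$ fails at almost all $w\notin\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an abelian extension of $k$ with group $(\ZZ/n\ZZ)^2\times\ZZ/2\ZZ$, and let $\varepsilon$ be the quadratic character of the last factor. The group $(\ZZ/n\ZZ)^2$ has an irreducible projective representation of dimension $n$ whose commutator pairing is non-degenerate. By Tate's theorem (\cite{Se} \S6), it lifts to a Galois representation $\rho$ with finite image. Let $\Pi_1$ and $\Pi_2$ correspond to $\rho$ and $\rho\otimes\varepsilon$ by \cite{La}.

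The unramified places where $\rho({\rm Frob}_v)$ is scalar and $\varepsilon({\rm Frob}_v)=-1$ have density $1/2n^2$. At these places, $(\star)$ fails by Lemma \ref{disjoint}. Let $\Sigma$ be the set of the other unramified places.

A non-scalar element $x$ of the image of $\rho$ is conjugate to $\zeta x$ for all $\zeta$ in some non-trivial subgroup of $\mu_n$. Hence $e_j(x)=0$ if $j$ is prime to $n$, and $x$ is conjugate to $-x$ if $n$ is a power of $2$. The first two assertions follow.
\end{proof}

\section{Failure of modular rigidity over number fields}

In this section, $k$ is a number field, and $\iota$ is no longer fixed. All number fields are subfields of $\CC$. Hecke characters are unitary characters of id\`ele class groups. We write $\chi(\PP)$ for the value of $\chi$ at a uniformizer of an unramified prime $\PP$, and $\chi|_F$ for the restriction of $\chi$ to the id\`eles of a subfield $F$.

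\subsection{}\label{AI}
Let $M/k$ be an abelian extension of degree $n$. A Hecke character of $M$ with pairwise distinct conjugates has a cuspidal automorphic induction to $\GL_n(\AA_k)$, whose local parameters are those of the induced representation of the Weil group (\cite{AC} Chapter 3 and \cite{He}, applied to successive cyclic extensions).

We use this as follows. Let $k_0$ be a subfield of $k$, and $L/k_0$ be an abelian extension of degree $n$ such that $L\cap k=k_0$. Call a Hecke character $\chi$ of $L$ \emph{regular} if no two of its $n$ conjugates over $k_0$ differ by a character of finite order. This can be checked at the Archimedean places. For such a $\chi$, let $\Pi(\chi)$ be the automorphic induction of $\chi\circ{\rm N}_{kL/L}$ to $k$. It is cuspidal and has the following properties.
\begin{itemize}
\item Its central character is the product of $\chi|_{k_0}\circ{\rm N}_{k/k_0}$ and of a character of order at most $2$ which does not depend on $\chi$.
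\item Let $u$ be a finite place of $k_0$ above which $L$ and $\chi$ are unramified, with residue degree $f$ in $L$. Let $v$ be a place of $k$ above $u$, of residue degree $f'$. The Satake eigenvalues of $\Pi(\chi)$ at $v$ are the $f'$th powers of the roots of $\prod_{\PP|u}(X^f-\chi(\PP))$.
\end{itemize}
Let $\chi[u]$ denote the multiset of the $\chi(\PP)$ for $\PP\mid u$. By Lemma \ref{disjoint}, the representations $\Pi(\chi_1)$ and $\Pi(\chi_2)$ satisfy the conclusion of Theorem \ref{COUNTER} as soon as:
\begin{itemize}
\item[(a)] $\chi_1$ and $\chi_2$ are regular, and $\chi_1|_{k_0}=\chi_2|_{k_0}$ has finite order,
\item[(b)] for almost all $u$, the multisets $\iota\chi_1[u]$ and $\iota\chi_2[u]$ consist of units and have the same reduction mod $\m$,
\item[(c)] for some unramified $u_0\nmid\ell$ lying below a prime of degree $1$ of $kL$, they consist of units and have different reductions.
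\end{itemize}

\subsection{}\label{xi}
Let $L$ be an imaginary CM field, with maximal totally real subfield $F$ and complex conjugation $c$. By \cite{We}, there is a Hecke character $\xi$ of $L$ whose component at the place defined by $L\subset\CC$ is $z\mapsto|z|/z$, and whose other Archimedean components are trivial.

The character $\xi|_F$ has finite order. The character $\xi^2$ sends the finite part of a principal id\`ele $\alpha$ to $\alpha/\overline\alpha$. Its values on finite id\`eles thus lie in a number field, where $\xi(\PP)^2$ generates the fractional ideal extended from $\PP\overline\PP{}^{-1}$.

\begin{lemm}\label{signs}
Let $E$ be a number field containing $L$ and the values of $\xi^2$ and $\xi|_F$ on finite id\`eles. Let $\mathcal P$ be the set of primes of $F$ which split in $L$, and whose residue characteristic is unramified in $E$ and prime to the conductor of $\xi$. For any family of signs $(\epsilon_\p)_{\p\in\mathcal P}$, there is an automorphism $\gamma$ of $\CC$ fixing $E$ such that $\gamma(\xi(\PP))=\epsilon_\p\,\xi(\PP)$ for all $\p\in\mathcal P$ and $\PP\mid\p$.
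\end{lemm}

\begin{proof}
Choose one $\PP$ above each $\p\in\mathcal P$. At a prime of $E$ above $\PP$, the element $\xi(\PP)^2$ has valuation $1$, while the elements attached to the other chosen primes have valuation $0$. These elements are thus independent in $E^\times/E^{\times2}$. By Kummer theory, there is an automorphism over $E$ acting on their square roots by the prescribed signs, and it extends to $\CC$. It acts on $\xi(\overline\PP)$ by the same sign as on $\xi(\PP)$, since $\xi(\PP)\xi(\overline\PP)\in E$.
\end{proof}

Until the end of Paragraph \ref{four}, the prime $\ell$ is odd, and $\iota_0:\CC\to\qlb$ is an auxiliary isomorphism.

\begin{lemm}\label{root}
Let $\Sigma$ be a set of automorphisms of $L$, and let $\chi_0=\prod_{\tau\in\Sigma}(\xi\circ\tau)^{a_\tau}$ with $a_\tau\in\ZZ$. Assume one of the following conditions:
\begin{enumerate}
\item all places of $L$ above $\ell$ are fixed by $c$,
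\item they are fixed by every $\tau\in\Sigma$, and $\sum a_\tau=0$.
\end{enumerate}
There is a Hecke character $\beta$ of finite order such that $\iota_0((\chi_0\beta)(\PP))^2\in1+\m$ for almost all $\PP$.
\end{lemm}

\begin{proof}
Extend the embeddings $\iota_0\tau$ and $\iota_0c\tau$ to $L\otimes\QQ_\ell$. For an id\`ele $x$ with finite part $x_f$ and $\ell$-part $x_\ell$, put
\[
\theta(x)=\iota_0(\chi_0(x_f))^2\prod_{\tau\in\Sigma}\left(\frac{\iota_0c\tau(x_\ell)}{\iota_0\tau(x_\ell)}\right)^{a_\tau}.
\]
This is a continuous $\ell$-adic character, trivial on $L^\times$ and at infinity. Its image is compact. So its values are units, and its reduction has finite order prime to $\ell$. Let $\theta_0$ be the Hecke character of the same order such that $\iota_0\theta_0\equiv\theta$ mod $\m$.

At a place $v\nmid\ell$, we have $\theta_v(-1)=1$. This also holds if $v\mid\ell$: under either assumption, the exponents of the embeddings inducing $v$ add up to $0$. Every local component of $\theta_0$ is therefore trivial at $-1$, hence is a square.

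View $\theta_0$ as a Galois character. The obstruction to its being a square lies in $H^2(L,\mu_2)$, which is the $2$-torsion of the Brauer group of $L$. It vanishes everywhere locally, hence globally. Choose $\beta$ such that $\beta^2=\theta_0^{-1}$.
\end{proof}

\subsection{}
We start the proof of Theorem \ref{COUNTER} with the case $n\neq4$. We define an integer $m\geqslant3$, a CM field $K$ with maximal totally real subfield $K^+$, a totally real cyclic extension $F/K^+$ of degree $m$, and integers $a_0,\dots,a_{m-1}$.

\emph{Case A: $n=2m$ is even.} Choose distinct odd primes $q_1,q_2\neq\ell$, unramified in $k$, with $q_2\equiv1$ mod $2m$. Let $K=\QQ(\sqrt{-\ell q_1})$, and let $F$ be the subfield of degree $m$ of $\QQ(\mu_{q_2})$. Put
\[
k_0=\QQ,\qquad(a_i)=(1,2,4,6,\dots,2m-2).
\]

\emph{Case B: $n=m$ is odd.} Let $K$ be an imaginary CM subfield of $k$. By the Grunwald--Wang theorem (\cite{AT} Chapter X), we may choose $F$ so that the places above $\ell$, and one prime which splits completely in $k$, are inert in $F/K^+$. Put
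\[
k_0=K,\qquad(a_i)=(1,-1,0,2,-2,4,-4,\dots,m-3,3-m),
\]
which is $(1,-1,0)$ if $m=3$.

In both cases, $L=KF$ is a CM field, abelian of degree $n$ over $k_0$, and $L\cap k=k_0$. Let $\sigma$ generate $\Gal(L/K)\simeq\Gal(F/K^+)$. The first condition of Lemma \ref{root} holds in Case A, and the second in Case B. We get a Hecke character
\[
\chi=\beta\prod_{i=0}^{m-1}(\xi\circ\sigma^i)^{a_i}
\]
such that $\iota_0\chi(\PP)\equiv\pm1$ for almost all $\PP$. It is regular, because the integers $\pm a_i$ are pairwise distinct in Case A, and the $a_i$ are pairwise distinct in Case B. The characters $\chi|_F$ and $\chi|_{k_0}$ have finite order; for the latter, in Case B, use $\sum a_i=0$.

Let $\qq$ be a prime of $K^+$ of odd residue characteristic, split completely in $kL$, above which $\chi$ is unramified. Multiply $\beta$ by a quadratic character ramified at exactly one of the primes of $L$ above $\qq$. This preserves the properties above.

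The square of $\iota_0\chi|_F$ is trivial mod $\m$. So there is a Hecke character $\omega$ of $F$ such that
\[
\omega^2=1,\qquad\iota_0\chi|_F\equiv\omega\bmod\m .
\]
It is ramified at exactly one of the primes of $F$ above $\qq$. We set
\[
\eta=(\omega\circ\sigma)(\omega\circ\sigma^{-1}),\qquad
\chi_1=\chi,\qquad\chi_2=\chi\cdot(\eta\circ{\rm N}_{L/F}).
\]
Since $\eta|_{K^+}=1$, condition (a) of Paragraph \ref{AI} holds.

\subsection{}
Let $E$ be as in Lemma \ref{signs}, large enough to contain the values of $\beta$. We will take $\iota=\iota_0\gamma$, with $\gamma$ given by that lemma. As $\gamma$ fixes $E$, we will still have $\iota\chi(\PP)\equiv\pm1$ and $\iota\chi|_F\equiv\omega$. From now on, we discard the primes above a finite set of prime numbers, so that these congruences hold, all fields and characters are unramified, and the remaining primes of $F$ which split in $L$ belong to $\mathcal P$.

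Let $\uu$ be a prime of $K^+$. Write the primes of $F$ above it as $\p_i=\sigma^i\p_0$, for $i\in\ZZ/r\ZZ$, where $r$ divides $m$. If they are inert in $L$, then $\chi_1$ and $\chi_2$ agree at all primes above $\uu$.

Suppose that they split, and choose $\PP_i$ above $\p_i$. In Case B, the prime $\uu$ then splits in $K$, and we take all the $\PP_i$ above the same prime of $K$. Put $\omega_i=\omega(\p_i)$ and $\eta_i=\omega_{i-1}\omega_{i+1}$, and let $s_i\in\{\pm1\}$ be the reduction of $\iota\chi(\PP_i)$. The reductions of the values of our two characters are
\begin{equation}\label{table}
\begin{array}{c|cc}
&\PP_i&\overline\PP_i\\ \hline
\iota\chi_1&s_i&s_i\omega_i\\
\iota\chi_2&s_i\eta_i&s_i\omega_i\eta_i
\end{array}
\end{equation}

\begin{lemm}\label{free}
By choosing the signs $\epsilon_{\p_i}$, one can make $(s_i)$ equal to any prescribed family of signs, up to a global sign.
\end{lemm}

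\begin{proof}
Replacing $\iota_0$ by $\iota_0\gamma$ multiplies $s_i$ by $\prod_j\epsilon_{\p_{i+j}}^{a_j}$. In Case A, this factor is $\epsilon_{\p_i}$. In Case B, it is $\epsilon_{\p_i}\epsilon_{\p_{i+1}}$, and we obtain every family of factors with product $1$. As $r$ is then odd, every family has product $1$ up to a global sign.
\end{proof}

\begin{lemm}\label{even}
The sets $J_\pm=\{i\ :\ \eta_i=-1,\ \omega_i=\pm1\}$ have even cardinality.
\end{lemm}

\begin{proof}
Write $\omega_i=(-1)^{b_i}$. Modulo $2$, we have
\[
|J_+|+|J_-|\equiv\sum_i(b_{i-1}+b_{i+1})\equiv0,
\qquad
|J_-|\equiv\sum_ib_i(b_{i-1}+b_{i+1})\equiv0.\qedhere
\]
\end{proof}

Say that $(s_i)$ is \emph{balanced} if it takes the values $1$ and $-1$ equally often on $J_+$, and equally often on $J_-$. By the two lemmas, we can arrange this. In that case, in each column of \eqref{table}, the two rows define the same multiset. So $\iota\chi_1[u]$ and $\iota\chi_2[u]$ have the same reduction for each place $u$ of $k_0$ above $\uu$.

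We now select the exceptional prime. The $m$ quadratic characters $\omega\circ\sigma^i\circ{\rm N}_{kL/F}$ of $kL$ are independent, as their ramification above $\qq$ shows. By Chebotarev's theorem, there is a prime $\uu_0$ of $K^+$, not discarded, not above $\ell$, and lying below a prime of degree $1$ of $kL$, for which
\[
r=m,\qquad\omega_0=-1,\qquad\omega_i=1\ \text{ for }i\neq0 .
\]
As $m\geqslant3$, we have $\eta_i=-1$ for exactly two indices, namely $i=\pm1$.

Choose the signs $\epsilon_\p$ so that $(s_i)$ is balanced for every $\uu\neq\uu_0$, and is constant, equal to $s$ say, for $\uu_0$. Let $\gamma$ be given by Lemma \ref{signs}. Then condition (b) holds.

At $\uu_0$, the value $s$ occurs in the first column of \eqref{table} $m$ times for $\chi_1$, and $m-2$ times for $\chi_2$. In the second column, it occurs $m-1$ times and $m-3$ times. The multisets thus differ in each column, and also when the two columns are taken together. So condition (c) holds in both cases. This proves Theorem \ref{COUNTER} for $n\neq4$.

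\subsection{}\label{four}
Now let $n=4$ and $k_0=\QQ$. Let $K'=\QQ(\sqrt{-\ell q_1})$, with $q_1$ as in Case A. Lemma \ref{root}, applied to $K'$, gives a Hecke character $\kappa=\xi\beta$ of $K'$ such that $\iota_0\kappa(\p)\equiv\pm1$ for almost all $\p$.

Choose an odd prime $q_2$, split in $K'$ and unramified in $k$, above which $\kappa$ is unramified. Multiply $\kappa$ by a quadratic character ramified at exactly one prime above $q_2$. Then replace $\kappa$ by $\kappa^b$, for a suitable power $b$ of $\ell$, so that $\kappa|_\QQ$ has order $2$. This character is odd and ramified at $q_2$. It defines an imaginary quadratic field $K\neq K'$.

The field $L=KK'$ is biquadratic. Each of its quadratic subfields is ramified at $q_1$ or $q_2$, so $L\cap k=\QQ$. Let $\sigma$ generate $\Gal(L/K)$.

The character $\kappa\circ{\rm N}_{L/K'}$ restricts to $\kappa|_\QQ\circ{\rm N}_{K/\QQ}=1$ on $\AA_K^\times$. The map $x\mapsto\sigma(x)/x$ identifies the compact group $\AA_L^\times/L^\times\AA_K^\times$ with a closed subgroup of $\AA_L^\times/L^\times$. Extending a character from this subgroup, we get a Hecke character $\chi$ of $L$ such that
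\begin{equation}\label{quot}
\chi\circ\sigma=\chi\cdot(\kappa\circ{\rm N}_{L/K'}).
\end{equation}
This relation is unchanged if we multiply $\chi$ by $\nu\circ{\rm N}_{L/K}$, for a Hecke character $\nu$ of $K$. As $K$ has finitely many units, the Archimedean component of $\nu$ may be prescribed arbitrarily. We may thus assume that the two Archimedean components of $\chi$ are $(z/|z|)^{b+1}$ and $z/|z|$.

Then $\chi$ is regular and $\chi|_\QQ$ has finite order. For $\PP\nmid\ell$, a power of $\chi(\PP)$ is a product of integral powers of conjugates of a generator of a power of $\PP$. Hence $\iota\chi(\PP)$ is a unit for every $\iota$.

Let $p$ be a large prime which splits completely in $L$, and let $\p$, $\overline\p$ be the primes of $K'$ above it. As $p$ splits in $K$, we have $\kappa(\p)\kappa(\overline\p)=1$. For $\iota=\iota_0\gamma$ as before, $\iota\kappa(\p)$ and $\iota\kappa(\overline\p)$ therefore reduce to the same sign $s_p$. By \eqref{quot}, the reduction of $\iota\chi[p]$ has the form
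\[
\{x,\ s_px,\ y,\ s_py\},
\]
where the first two terms come from one prime of $K$ above $p$, and the last two from the other.

Fix a large prime $p_0$ which splits completely in $kL$. As $b$ is odd, Lemma \ref{signs} for $K'$ allows us to choose $\iota$ so that $s_{p_0}=1$ and $s_p=-1$ for almost all $p$. We may also assume that $y\neq-x$ at $p_0$. Indeed, if $y=-x$, multiply $\chi$ by $\nu\circ{\rm N}_{L/K}$, where $\nu$ is quadratic and takes the values $1$ and $-1$ at the two primes above $p_0$.

Let $\varepsilon$ be a quadratic Dirichlet character such that $\varepsilon(p_0)=-1$. Put $\chi_1=\chi$ and $\chi_2=\chi\cdot(\varepsilon\circ{\rm N}_{L/\QQ})$. Condition (a) is clear.

If an unramified $p$ does not split completely in $L$, the primes above it have degree $2$, and $\chi_1[p]=\chi_2[p]$. For almost all other $p$, the reduction of $\iota\chi_1[p]$ is $\{x,-x,y,-y\}$, which is stable under negation. This gives (b). At $p_0$, the two reductions are $\{x,x,y,y\}$ and $\{-x,-x,-y,-y\}$, which gives (c). Theorem \ref{COUNTER} is proved.

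\subsection{}\label{transc}
For the remaining cases, we use transcendental values. Let $(z_i)$ be a countable, algebraically independent family of complex numbers, and let $(b_i)$ be a family of non-zero elements of $\qlb$. Then there is an isomorphism $\iota$ such that $\iota(z_i)\in b_i(1+\m)$ for all $i$. Indeed, these sets are uncountable, so one can choose algebraically independent elements in them one after the other, and then complete both families to transcendence bases.

Recall Schanuel's conjecture: if $y_1,\dots,y_r\in\CC$ are linearly independent over $\QQ$, then the field generated by the $y_i$ and the $e^{y_i}$ has transcendence degree at least $r$.

\begin{prop}\label{schanuel}
Assume Schanuel's conjecture. Then the conclusion of Theorem \ref{COUNTER} holds for every number field $k$, every prime $\ell$ and every $n\geqslant2$.
\end{prop}

\begin{proof}
Let $L$ be a real cyclic extension of $\QQ$ of degree $n$ with $L\cap k=\QQ$, and let $\sigma$ generate its Galois group. For $t\in\RR^n$ such that $\sum t_j=0$, and $\alpha\in L^\times$, put
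\[
h(\alpha)=2\pi i\sum_{j=0}^{n-1}t_j\log|\sigma^j\alpha| .
\]
By the unit theorem, the $t$ such that $e^h$ is trivial on units form a lattice in the hyperplane $\sum t_j=0$. Choose $t$ in this lattice so that $\sum t_j\zeta^j\neq0$ for all $\zeta\neq1$ in $\mu_n$. There is an everywhere unramified Hecke character $\chi$ of $L$ taking the value $e^{h(\alpha)}$ on each principal ideal $(\alpha)$. Both $\chi$ and $\chi^2$ are regular, and trivial on $\AA_\QQ^\times$.

Omit one prime of $L$ above each prime number. We claim that the values of $\chi$ at the remaining primes are algebraically independent.

Let $\Ll$ be the $\QQ$-vector space of logarithms of algebraic numbers. Let $\Ll_0$ be the subspace spanned by $2\pi i$ and the $\log|u|$, for $u$ a unit of $L$. The $t_j$ are determined by a linear system with coefficients in the field $\QQ(\Ll_0)$, so they lie in this field. Let $\mathcal B$ be a basis of a complement of $\Ll_0$ in $\Ll$. By Schanuel's conjecture, $\mathcal B$ is algebraically independent over $\QQ(\Ll_0)$.

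Suppose that $h(\alpha)\in\Ll$, and write $h(\alpha)$ as a $\QQ(\Ll_0)$-linear combination of $1$ and the elements of $\mathcal B$. The coefficients of the elements of $\mathcal B$ are rational. They are also purely imaginary, by the definition of $h$, so they vanish. The map $\alpha\mapsto\log|\alpha|$ embeds the group of principal divisors of $L$ in $\Ll/\Ll_0$. Hence $\sum t_j\sigma^j({\rm div}\,\alpha)=0$. By the choice of $t$, the divisor of $\alpha$ is $\sigma$-invariant.

For each remaining prime $\PP$, let $\alpha_\PP$ generate a positive power of $\PP$. No non-zero $\sigma$-invariant divisor is supported on these primes. So the $h(\alpha_\PP)$ are linearly independent modulo $\Ll$. Any $r$ of them lie in a field generated by linearly independent elements $\lambda_1,\dots,\lambda_s$ of $\Ll$. Apply Schanuel's conjecture to these $r+s$ numbers. It shows that the $r$ exponentials $e^{h(\alpha_\PP)}$ are algebraically independent. They are powers of the $\chi(\PP)$, and the claim follows.

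Choose a prime $p_0\neq\ell$ split completely in $kL$, and a non-zero $x\in\flb$ of multiplicative order greater than $3$. For $p$ unramified in $L$, we have $\prod_{\PP|p}\chi(\PP)=1$. So there is an $\iota$ such that $\iota\chi[p]$ reduces to $\{1,\dots,1\}$ for all unramified $p\neq p_0$, and to $\{x,x^{-1},1,\dots,1\}$ for $p=p_0$. The characters $\chi_1=\chi$ and $\chi_2=\chi^2$ satisfy (a), (b) and (c).
\end{proof}

\begin{rema}\label{twist}
If central characters are compared only on finite id\`eles, there are simpler unconditional examples. Let $\Pi_1$ be a cuspidal representation automorphically induced from a character of finite order. Let $w$ be a place of degree $1$, above a prime $p_0\neq\ell$, where its Satake parameter is trivial.

For all but countably many real $t$, the numbers $p^{-it}$, for $p$ prime, are algebraically independent: each polynomial relation is the vanishing of a non-zero entire function of $t$. Fix such a $t$, and put $\Pi_2=\Pi_1\otimes|\det|^{it}$. Choose $\iota$ such that $\iota(p^{-it})\in1+\m$ for $p\neq p_0$, and $\iota(p_0^{-it})\in b(1+\m)$. Then $\Pi_1$ and $\Pi_2$ are congruent at almost all places.

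If $b=\ell$, then $\pi_{2,w}$ is not integral. This answers \cite{MMS} Question 1.1 in the negative, for all $k$, $n$ and $\ell$. If $n$ is not a power of $\ell$, take for $b$ an $n$th root of unity not congruent to $1$. The central characters are then congruent on finite id\`eles, and $(\star)$ fails at $w$ by Lemma \ref{disjoint}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Am} S.~A.~Amitsur, \emph{On the characteristic polynomial of a sum of matrices}, Linear and Multilinear Algebra 8 (1980).

\bibitem{AW} C.~Armana and F.-T.~Wei, \emph{Sturm-type bounds for modular forms over function fields}, arXiv:2003.00815.

\bibitem{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class field theory}, Benjamin, 1968.

\bibitem{BG} K.~Buzzard and T.~Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, arXiv:1009.0785.

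\bibitem{Co} J.~Cogdell, \emph{Lectures on $L$-functions, converse theorems, and functoriality for $\GL_n$}, in Fields Inst. Monogr. 20, 2004.

\bibitem{Fa} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{Ha} G.~Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

\bibitem{HLTT} M.~Harris, K.-W.~Lan, R.~Taylor and J.~Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. 3 (2016).

\bibitem{He} G.~Henniart, \emph{Induction automorphe globale pour les corps de nombres}, Bull. Soc. Math. France 140 (2012).

\bibitem{Ja} H.~Jacquet, \emph{A correction to Conducteur des repr\'esentations du groupe lin\'eaire}, Pacific J. Math. 260 (2012).

\bibitem{JPSS} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981).

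\bibitem{La} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem{MW} K.~Martin and N.~Walji, \emph{Distinguishing finite group characters and refined local-global phenomena}, Acta Arith. 179 (2017).

\bibitem{Ma} N.~Matringe, \emph{Essential Whittaker functions for $\GL(n)$}, Doc. Math. 18 (2013).

\bibitem{MMS} N.~Matringe, A.~M\'inguez and V.~S\'echerre, \emph{On modular rigidity for $\GL_n$}, arXiv:2409.15209.

\bibitem{Me} R.~Meshulam, \emph{An uncertainty inequality for groups of order $pq$}, European J. Combin. 13 (1992).

\bibitem{MS1} A.~M\'inguez and V.~S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. 163 (2014).

\bibitem{MS2} A.~M\'inguez and V.~S\'echerre, \emph{Local transfer for quasi-split classical groups and congruences mod $\ell$}, arXiv:2302.04532.

\bibitem{Pa} S.~Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. 258 (2019).

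\bibitem{Ra} C.~S.~Rajan, \emph{On strong multiplicity one for $\ell$-adic representations}, Internat. Math. Res. Notices (1998).

\bibitem{Re} M.~Reeder, \emph{Old forms on $\GL_n$}, Amer. J. Math. 113 (1991).

\bibitem{Sc} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

\bibitem{Se} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic number fields (Durham, 1975), Academic Press, 1977.

\bibitem{Sh} T.~Shintani, \emph{On an explicit formula for class-$1$ ``Whittaker functions'' on $\GL_n$ over $P$-adic fields}, Proc. Japan Acad. 52 (1976).

\bibitem{St} J.~Sturm, \emph{On the congruence of modular forms}, in Lecture Notes in Math. 1240, 1987.

\bibitem{Vi} M.-F.~Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. 4 (1998).

\bibitem{We} A.~Weil, \emph{On a certain type of characters of the id\`ele-class group of an algebraic number-field}, in Proc. Internat. Symp. Algebraic Number Theory (Tokyo--Nikko, 1955).

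\end{thebibliography}

\end{document}
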